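\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Isoparametric hypersurfaces]{Isoparametric hypersurfaces with
multiplicities $\{4,5\}$ and $\{6,9\}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chi proved that an isoparametric hypersurface with four principal curvatures
in the sphere is homogeneous when its multiplicities are $\{4,5\}$, and is
either homogeneous or the inhomogeneous example of Ferus, Karcher and
M\"unzner when they are $\{6,9\}$.

We give a short proof that starts from the expansion formula of Ozeki and
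Takeuchi and treats the two cases together. It assumes none of the earlier
characterizations of the Clifford examples, and it needs neither Serre's
criterion nor any calculation with quaternions or octonions. The theorem of
Cecil, Chi and Jensen for $m_2\geq 2m_1-1$, $m_2>1$, is recovered on the way.
\end{abstract}
\maketitle

\section{Introduction}
A complete connected hypersurface of the unit sphere is isoparametric if it has
constant principal curvatures. Suppose four of them are distinct.
M\"unzner~\cite{Mu} showed that their multiplicities are $m_1,m_2,m_1,m_2$,
where we take $m_1\leq m_2$, and that the hypersurface is a regular level, in
the unit sphere of $V=\R^{2(m_1+m_2+1)}$, of a homogeneous quartic $F$ with
$$
|\nabla F(v)|^2=16|v|^6,\qquad \Delta F(v)=8(m_2-m_1)|v|^2 .
$$
The levels of this Cartan-M\"unzner polynomial make up an isoparametric family.

A Clifford system is a family of symmetric operators $P_w$, depending linearly
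on a vector $w$ of a Euclidean space, such that $P_w^2=|w|^2I$. We write
$P_0,\dots,P_m$ for its values on an orthonormal basis. Extending the work of
Ozeki and Takeuchi~\cite{OT}, Ferus, Karcher and M\"unzner~\cite{FKM} found that
\begin{equation}\label{fkm}
F(v)=|v|^4-2\sum_{a=0}^{m}\ip{P_av}{v}^2
\end{equation}
defines an isoparametric family with multiplicities $\{m,l-m-1\}$ whenever the
system acts on $\R^{2l}$ with $l>m+1$. These families are said to be of OT-FKM
type.

After Stolz~\cite{St} had determined the possible multiplicities, Cecil, Chi and
Jensen~\cite{CCJ} proved that all families with $m_2\geq 2m_1-1$ are of OT-FKM
type; see~\cite{Im},~\cite{Ch2} for other proofs. Apart from the pair $\{2,2\}$,
treated in~\cite[II]{OT}, this left $\{3,4\}$, $\{4,5\}$, $\{6,9\}$ and
$\{7,8\}$, which Chi settled in~\cite{Ch2},~\cite{Ch3},~\cite{Ch4}. Our subject
is the main theorem of~\cite{Ch3}.

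\begin{theorem}[Chi]\label{main}
Up to congruence, the only isoparametric family with four principal curvatures
and multiplicities $\{4,5\}$ in $S^{19}$ is the homogeneous one. The only ones
with multiplicities $\{6,9\}$ in $S^{31}$ are the homogeneous one and the
inhomogeneous one given by~\eqref{fkm} with $m=6$.
\end{theorem}

The proof in~\cite{Ch3} (see also the survey~\cite{Ch5}) is the only one we know,
and we keep its plan. Either the components of the second fundamental form of a
focal manifold form a regular sequence at some point, and the family is of
OT-FKM type, or certain blocks of the shape operators have rank one, and the
second and third fundamental forms can be determined. We simplify each of the
three steps.

That a regular sequence forces the OT-FKM type is quoted in~\cite{Ch3}
from~\cite{Ch2}, where it is reduced to the long moving frame characterization
in~\cite{CCJ} (reproved in~\cite{Ch1}). In Section~\ref{regular} we write down
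the Clifford system at one point, and verify it by comparing the signatures of
two quadratic forms.

The rank one property is obtained in~\cite{Ch3} from Serre's criterion, several
codimension $2$ estimates and a matrix normal form from~\cite{CCJ}. In
Section~\ref{second} it follows from a parity argument and one count of
dimensions. The idea of that count, to sweep out the singular locus by kernels
of complex shape operators, is taken from~\cite{CCJ},~\cite{Ch2},~\cite{Ch3}.

The third fundamental form is computed in~\cite{Ch3} entry by entry, over the
quaternions and then over the octonions, and is matched with those of the
homogeneous examples. In Sections~\ref{third} and~\ref{interplay} we show that it
is given by a complex structure commuting with a Clifford system. Uniqueness
follows at once, and the homogeneous examples need not be computed at all.

\section{Preliminaries}
\subsection{The basics}
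We assume $m_1<m_2$ throughout. By~\cite{Mu}, the level $F=1$ in the sphere is a
submanifold $M_+$ of codimension $m_1+1$, whose shape operator in any unit normal
direction has eigenvalues $1,-1,0$ with multiplicities $m_2,m_2,m_1$.

Fix $x\in M_+$. Let $T$ and $N$ be the tangent and normal spaces of $M_+$ in the
sphere at $x$, so that $V=\R x\oplus T\oplus N$. For $w\in N$ let $S_w$ be the
shape operator, and define $p:T\to N$ and $K:T\times N\to\R$ by
$$
p_w(y)=\ip{p(y)}{w}=\ip{S_wy}{y},\qquad K(y,w)=|y|^2|w|^2-|S_wy|^2 .
$$
It is convenient to replace $F$ by $\Phi=(|v|^4-F)/2$, which satisfies
\begin{equation}\label{eikonal}
|\nabla\Phi|^2=16|v|^2\Phi .
\end{equation}
In terms of $\Phi$, the expansion formula of Ozeki and
Takeuchi~\cite[I, p.~523]{OT} reads
\begin{equation}\label{OT}
\Phi(tx+y+w)=|p(y)-2tw|^2+4q_w(y)+4K(y,w),
\end{equation}
where $q_w=\ip{q}{w}$ for a homogeneous cubic map $q:T\to N$, the third
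fundamental form. Thus $S$ and $q$ at one point determine the family. We also
write $q_w$ and $\Phi$ for the symmetric multilinear forms whose restrictions to
the diagonal are these polynomials.

The next two lemmas go back to~\cite{OT}. We include their proofs.

\begin{lemma}\label{identities}
For $y,y_1,y_2,y_3\in T$ and $w\in N$,
\begin{gather}
\ip{p(y)}{q(y)}=0,\qquad |q(y)|^2=K(y,p(y)),\label{pq}\\
\ip{S_wy}{\nabla q_w(y)}=0,\label{grad}\\
\ip{(\nabla_{y_1}S)_w\,y_2}{y_3}=-3q_w(y_1,y_2,y_3).\label{nabla}
\end{gather}
\end{lemma}

\begin{proof}
The components of $\nabla\Phi/4$ along $x$, $T$ and $N$ are
$$
-\ip{p-2tw}{w},\qquad S_{p-2tw}\,y+\nabla q_w+\nabla_yK,\qquad
q-t(p-2tw)+\nabla_wK .
$$
At $w=0$, equation~\eqref{eikonal} becomes
$|S_py|^2+|q-tp|^2=(t^2+|y|^2)|p|^2$, which is~\eqref{pq}. The part
of~\eqref{eikonal} of degree $(1,3,2)$ in $(t,y,w)$ is~\eqref{grad}.

By~\eqref{OT}, $p_w(y)=-3\Phi(x,w,y,y)$ and $q_w(y)=\Phi(y,w,y,y)$. Differentiate
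the first equation along a curve in $M_+$ with velocity $y_1$, taking $y$ and $w$
parallel, so that $y'\in\R x\oplus N$ and $w'\in T$. The terms containing $w'$ or
$y'$ vanish, since~\eqref{OT} has no terms of degree $(1,3,0)$, $(2,1,1)$ or
$(1,1,2)$. What remains is $-3\Phi(y_1,w,y,y)$, which gives~\eqref{nabla}.
\end{proof}

\subsection{The blocks of the shape operators}
Let $n\in N$ be a unit vector, and let $T=E_+\oplus E_-\oplus E_0$ be the
decomposition into the eigenspaces of $S_n$.

\begin{lemma}\label{blocks}
For $w\perp n$ we have
$$
S_w=\begin{pmatrix}0&A&B\\A^{tr}&0&C\\B^{tr}&C^{tr}&0\end{pmatrix},
$$
where $A=A_w$, $B=B_w$, $C=C_w$ are linear in $w$ and satisfy
\begin{gather}
AA^{tr}+2BB^{tr}=|w|^2I,\quad A^{tr}A+2CC^{tr}=|w|^2I,\quad
B^{tr}B=C^{tr}C,\label{quad}\\
ACB^{tr}\ \text{and}\ A^{tr}BC^{tr}\ \text{are skew-symmetric.}\label{cubic}
\end{gather}
In particular, $\ker B=\ker C$.
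\end{lemma}

\begin{proof}
Expand $(S_n+\epsilon S_w)^3=(1+\epsilon^2|w|^2)(S_n+\epsilon S_w)$ and look at
the diagonal blocks. The coefficient of $\epsilon$ shows that those of $S_w$
vanish. The coefficients of $\epsilon^2$ and $\epsilon^3$ give~\eqref{quad}
and~\eqref{cubic}.
\end{proof}

\subsection{Clifford systems and the known examples}\label{known}
We use the following standard facts.
\begin{itemize}
\item[(a)] For given $m$, a Euclidean space carries only finitely many Clifford
systems $P_0,\dots,P_m$ up to orthogonal conjugation. There is none on $\R^{20}$
with $m=4$, and exactly one on $\R^{32}$ with $m=6$~\cite[3.5]{FKM}. The family
defined by the latter is inhomogeneous~\cite[5.4]{FKM}.
\item[(b)] For even $m$, the complex Clifford algebra on $m+1$ generators has
exactly two irreducible modules. They have complex dimension $2^{m/2}$ and are
interchanged by $P_w\mapsto P_{-w}$~\cite[Chapter I, \S5]{LM}.
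\item[(c)] Homogeneous families with multiplicities $\{4,5\}$ and $\{6,9\}$
exist~\cite{TT}. They come from the isotropy representations of $SO(10)/U(5)$ and
$E_6/Spin(10)\cdot T^1$.
\end{itemize}

\section{Regular sequences and Clifford systems}\label{regular}
Extend $S$, $p$ and the inner products complex multilinearly, let
$p_0,\dots,p_{m_1}$ be the components of $p$ in an orthonormal basis of $N$, and
set
$$
X=\{y\in T_\C: p(y)=0\}.
$$
Since $\dim T=m_1+2m_2$, we have $\dim X\geq 2m_2-1$.

\begin{definition}
The point $x\in M_+$ is \emph{regular} if $\dim X=2m_2-1$.
\end{definition}

We need one fact from commutative algebra~\cite[Chapters 17, 18]{Ei}. If the zero
set of $m+1$ homogeneous polynomials of positive degree has codimension $m+1$,
then they form a regular sequence, and so their first Koszul homology vanishes.
At a regular point this says that, for polynomials $f_a$,
\begin{equation}\label{koszul}
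\sum_af_ap_a=0\quad\Longrightarrow\quad f_a=\sum_br_{ab}p_b
\ \text{ for some polynomials } r_{ab}=-r_{ba}.
\end{equation}
If the $f_a$ are real and homogeneous of degree $d$, we may take the $r_{ab}$
real and homogeneous of degree $d-2$.

The following statement is due to Chi~\cite{Ch2}. So is the first step of the
proof, which yields Condition B of Ozeki and Takeuchi.

\begin{proposition}\label{clifford}
If $M_+$ has a regular point, then $F$ is of the form~\eqref{fkm} with $m=m_1$.
\end{proposition}

\begin{proof}
By~\eqref{pq} and~\eqref{koszul}, $q(y)=R(y)p(y)$, where $R(y)$ is a
skew-symmetric operator on $N$ depending linearly on $y$. Define a quadratic map
$\Psi:V\to N$ by
$$
\Psi(tx+y+w)=p(y)-2tw-2R(y)w .
$$
Then~\eqref{OT} says that $\Phi=|\Psi|^2+4D$, where
$$
D(y,w)=K(y,w)-|R(y)w|^2=\sum_{a,b}D_{ab}(y)w_aw_b
$$
with quadratic forms $D_{ab}=D_{ba}$. We claim that $D=0$.

The second identity in~\eqref{pq} is $\sum D_{ab}p_ap_b=0$. By~\eqref{koszul}
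there are $r_{ab}=-r_{ba}$ with $\sum_b(D_{ab}-r_{ab})p_b=0$ for each $a$.
By~\eqref{koszul} again, $D_{ab}-r_{ab}$ lies in the ideal $(p_0,\dots,p_{m_1})$,
and hence so does its symmetric part $D_{ab}$. Being quadratic, $D_{ab}$ is a
linear combination of $p_0,\dots,p_{m_1}$ with real constant coefficients.
Therefore, for each unit $n\in N$ there is a $d\in N$ such that
$$
p_d(y)=D(y,n)=|y_0|^2-|R(y)n|^2,
$$
where $y_0$ is the component of $y$ in $E_0=\ker S_n$. The right side has at most
$m_1$ positive eigenvalues. The left side has $m_2>m_1$ of them unless $d=0$.
This proves the claim.

Now $\Phi=|\Psi|^2$ and $|R(y)n|=|y_0|$. So $y\mapsto R(y)n$ vanishes on
$E_+\oplus E_-$ and maps $E_0$ isometrically into $n^\perp\subset N$. It is onto,
as both spaces have dimension $m_1$. The symmetric operator $P_n$ on $V$ that
represents the quadratic form
$$
\ip{\Psi}{n}=\ip{S_ny}{y}-2t\ip{w}{n}+2\ip{R(y)n}{w}
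$$
is thus $\pm I$ on $E_\pm$, interchanges $x$ with $-n$, and interchanges $E_0$
isometrically with $n^\perp$. Hence $P_n^2=I$ for all unit $n$. The $P_n$ form a
Clifford system, and $F=|v|^4-2|\Psi|^2$ is~\eqref{fkm}.
\end{proof}

\section{The second fundamental form}\label{second}
In this section we determine $S$ at a point that is not regular. For an
orthonormal pair $n,w\in N$, let $r(n,w)$ be the rank of the block $B_w$ relative
to $S_n$. The first lemma is an estimate from~\cite{Ch2}, proved here without a
normal form.

\begin{lemma}\label{kernel}
Let $n,w$ be orthonormal, $\lambda=n+iw$ and $r=r(n,w)$. Then
$$
\dim(X\cap\ker S_\lambda)\leq m_1+m_2-r-1 .
$$
\end{lemma}

\begin{proof}
For $h\in\ker B^{tr}\subset E_+$ put $h'=A^{tr}h\in E_-$. By~\eqref{quad},
$Ah'=h$, $|h'|=|h|$ and $C^{tr}h'=0$, so that $S_w$ interchanges $h$ and $h'$.
These vectors span a space $H$ of dimension $2(m_2-r)>0$ that is invariant under
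$S_n$ and $S_w$. Since $S_\lambda h=h+ih'$ and $S_\lambda h'=i(h+ih')$, the rank
of $S_\lambda$ on $H_\C$ is $m_2-r$.

The invariant complement of $H$ is $E'\oplus E_0$ with $E'\subset E_+\oplus E_-$.
On it $S_\lambda$ has the form
$\left(\begin{smallmatrix}*&G\\G^{tr}&0\end{smallmatrix}\right)$ with $G$ of
rank $r$, so its rank there is at least $2r$. Hence
$\dim\ker S_\lambda\leq m_1+m_2-r$. Finally, $\ker S_\lambda$ is not contained in
$X$, because it contains $h+ih'$, and $p_n(h+ih')=2|h|^2$.
\end{proof}

From now on $(m_1,m_2)=(4,5)$ or $(6,9)$. In both cases
\begin{equation}\label{numbers}
m_2=2m_1-3,\qquad m_2\equiv 1\ (\mathrm{mod}\ 4),\qquad m_2-1=2^{m_1/2}.
\end{equation}

\begin{lemma}\label{parity}
$r(n,w)\geq 1$ for every orthonormal pair $n,w$.
\end{lemma}

\begin{proof}
Suppose $B_w=0$. Then $C_w=0$ and $A_w$ is an isometry, by which we identify
$E_-$ with $E_+$. Let $A,B,C$ be the blocks of $S_z$ for a unit $z\perp n,w$. The
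blocks of $S_{z+\epsilon w}$ are $A+\epsilon I,B,C$, so the terms linear in
$\epsilon$ in~\eqref{quad} and~\eqref{cubic} show that $A$ and $G=CB^{tr}$ are
skew-symmetric. By~\eqref{quad}, $G^{tr}G=(BB^{tr})^2$ and $2BB^{tr}=I+A^2$. Thus
$\ker G=\ker(I+A^2)$. This space has even dimension, since $A$ is a complex
structure on it. The rank of $G$ is also even. So $m_2$ is even, a contradiction.
\end{proof}

\begin{lemma}\label{rankone}
If $x$ is not regular, then $r(n,w)=1$ for every orthonormal pair $n,w$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $X$ of dimension at least $2m_2$, that is,
of codimension at most $m_1$. At a smooth point $y$ of $W$ the $m_1+1$
differentials $dp_a$ annihilate $T_yW$, so the vectors $S_0y,\dots,S_{m_1}y$ are
linearly dependent. By continuity this holds on all of $W$. The projective
variety
$$
\{([\lambda],[y])\in\PP(N_\C)\times\PP(W): S_\lambda y=0\}
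$$
therefore maps onto $\PP(W)$, and has an irreducible component $Y$ with
$\dim Y\geq 2m_2-1$. Consider the projection of $Y$ to $\PP(N_\C)$.

If $\ip{\lambda}{\lambda}=1$, then $S_\lambda^3=S_\lambda$ and
$\operatorname{tr}S_\lambda^2=2m_2$, whence $\dim\ker S_\lambda=m_1$. So the open
subset of $Y$ where $\ip{\lambda}{\lambda}\neq0$ has dimension at most
$2m_1-1<\dim Y$, and must be empty. Thus $Y$ projects into the quadric
$\mathcal Q=\{\ip{\lambda}{\lambda}=0\}$. This quadric is irreducible of
dimension $m_1-1$, and its points are the $[n+iw]$ with $n,w$ orthonormal.

By Lemmas~\ref{kernel} and~\ref{parity}, the fiber of $Y$ over $[n+iw]$ has
dimension at most
$$
m_1+m_2-2-r(n,w)\leq m_1+m_2-3 .
$$
On the other hand, if the image of $Y$ has dimension $e\leq m_1-1$, then every
nonempty fiber has dimension at least
$$
\dim Y-e\geq 2m_2-m_1=m_1+m_2-3 .
$$
So equality holds throughout. Hence $r(n,w)=1$ on the image, and the image, being
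closed and of dimension $m_1-1$, is all of $\mathcal Q$.
\end{proof}

\begin{remark}
The first two paragraphs of this proof use only $m_1<m_2$. With
Lemma~\ref{kernel} they give $2m_2-1\leq(m_1-1)+(m_1+m_2-2)$ at a point that is
not regular. Hence all points are regular when $m_2\geq2m_1-1$ and $m_2>1$, and
Proposition~\ref{clifford} yields the theorem of~\cite{CCJ} for these
multiplicities.
\end{remark}

The next statement is a pointwise form of the description of $S$ in~\cite{Ch3}.

\begin{proposition}\label{split}
If $x$ is not regular, then there are an isometry $T\cong U\oplus\R\oplus N$,
where $\dim U=2m_2-2$, and a Clifford system $P_w$, $w\in N$, on $U$ such that
\begin{equation}\label{S}
S_w(u,s,z)=(P_wu,\ip{w}{z},sw).
\end{equation}
\end{proposition}

\begin{proof}
Fix a unit $n\in N$. For every nonzero $w\perp n$ the blocks $B_w$ and $C_w$ have
rank one and the same kernel. The skew-symmetric matrices in~\eqref{cubic} have
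rank at most one, so they vanish. Since $B_w^{tr}$ and $C_w^{tr}$ both have image
$(\ker B_w)^\perp$, we obtain
\begin{equation}\label{AC}
A_wC_w=0,\qquad A_w^{tr}B_w=0 .
\end{equation}
The sum of two rank one maps with different kernels and different images has rank
two. It follows, as is well known, that the $B_w$, $w\neq 0$, all have the same
kernel or all have the same image. The same is true of the $C_w$.

Suppose there is a common kernel, and let $e\in E_0$ be a unit vector orthogonal
to it. Put $b=\sqrt2B_we$ and $c=\sqrt2C_we$. By~\eqref{quad} and~\eqref{AC} we
have $A_wA_w^{tr}+bb^{tr}=|w|^2I$, $A_wc=0$ and $|c|=|w|$. So the square matrices
$$
\hat A_w=\begin{pmatrix}A_w&b\\c^{tr}&0\end{pmatrix},
$$
which are linear in $w$, satisfy $\hat A_w\hat A_w^{tr}=|w|^2I$. For orthonormal
$w_1,w_2,w_3\perp n$, the products $\hat A_{w_2}\hat A_{w_1}^{tr}$ and
$\hat A_{w_3}\hat A_{w_1}^{tr}$ are then anticommuting complex structures on
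$\R^{m_2+1}$. This is impossible, as $4$ does not divide $m_2+1$.

Hence there are unit vectors $e_\pm\in E_\pm$ and linear maps $w\mapsto b_w,c_w$
from $n^\perp$ to $E_0$ such that $\sqrt2B_w=e_+b_w^{tr}$ and
$\sqrt2C_w=e_-c_w^{tr}$. By~\eqref{AC}, $A_we_-=0$ and $A_w^{tr}e_+=0$.
Then~\eqref{quad} gives $|b_w|=|w|$ and $c_w=\pm b_w$. The sign is constant by
linearity, and we make it positive by the choice of $e_-$. Set
$$
\xi=(e_++e_-)/\sqrt2,\qquad b_n=(e_+-e_-)/\sqrt2 .
$$
This extends $b$ to a linear isometry of $N$ into $\xi^\perp$, and the block
forms of $S_n$ and $S_w$ give
$$
S_w\xi=b_w,\qquad S_wb_z=\ip{w}{z}\xi\qquad\text{for all }w,z\in N .
$$
So $\R\xi\oplus b(N)$ is invariant under all $S_w$, and so is its orthogonal
complement $U$. For $w\neq0$ the $m_1$-dimensional space $b(w^\perp)$ is the
whole kernel of $S_w$. Thus $P_w=S_w|_U$ satisfies $P_w^2=|w|^2I$.
\end{proof}

\section{The third fundamental form}\label{third}
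The form~\eqref{S} of the shape operators leaves room for only one type of term
in $q$. We write $y=(u,s,z)$ as in Proposition~\ref{split}.

\begin{lemma}\label{type}
If $x$ is not regular, then $q\neq0$ and
$$
q_w(u,s,z)=\ip{Q(w,z)u}{u},
$$
where $Q(w,z)$ is a symmetric operator on $U$, bilinear in $w,z\in N$, that
anticommutes with $P_w$.
\end{lemma}

\begin{proof}
By~\eqref{S}, $p(y)=\pi(u)+2sz$, where $\ip{\pi(u)}{w}=\ip{P_wu}{u}$, and
$K(y,w)=|w|^2|z|^2-\ip{w}{z}^2=|w\wedge z|^2$. So~\eqref{pq} gives
$$
|q(y)|^2=|\pi(u)\wedge z|^2 .
$$
The right side is a nonzero polynomial, homogeneous of degree $(4,0,2)$ in
$(u,s,z)$. In a sum of squares of real polynomials, the terms of highest degree
in a given group of variables cannot cancel, and neither can those of lowest
degree. Hence each component of $q$ is homogeneous of degree $(2,0,1)$, which is
the asserted form. At $s=0$, identity~\eqref{grad} now reads
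$\ip{P_wu}{Q(w,z)u}=0$, so $P_w$ and $Q(w,z)$ anticommute.
\end{proof}

\section{The two forms together, and the classification}\label{interplay}
So far we have worked at one point. As in~\cite{Ch3}, we now use that $S$ has the
same form at every point, and differentiate it.

\begin{proposition}\label{complex}
Suppose $M_+$ has no regular point. Then at any $x\in M_+$ there are a number
$c>0$ and an orthogonal complex structure $J$ on $U$, commuting with all $P_w$,
such that
\begin{equation}\label{q}
q_w(u,s,z)=c\,\ip{P_wP_zJu}{u}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $u\in U$ and a curve in $M_+$ through $x$ with velocity $u$. Parallel
translation turns the shape operators along it into a smooth curve in
$\operatorname{Hom}(N,\operatorname{End}T)$. By Proposition~\ref{split} and
\S\ref{known}(a), this curve lies in a finite union of orbits of
$O(T)\times O(N)$. The orbits are disjoint compact submanifolds, so the curve
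stays in one of them and is tangent to it. That is,
$$
(\nabla_uS)_w=\Omega S_w-S_w\Omega+S_{\omega w}
$$
for some $\Omega\in\mathfrak{so}(T)$ and $\omega\in\mathfrak{so}(N)$ depending on
$u$.

Let $\theta(s,z)$ be the $U$-component of $\Omega(0,s,z)$. Apply the last
equation to $(0,s,z)$ and take $U$-components. By~\eqref{nabla},~\eqref{S} and
Lemma~\ref{type}, the result is
$$
Q(w,z)u=P_w\theta(s,z)-\theta(\ip{w}{z},sw).
$$
Taking $(s,z)=(1,0)$ gives $\theta(0,w)=P_w\theta(1,0)$. Taking $s=0$ then gives
\begin{equation}\label{L}
Q(w,z)u=(P_wP_z-\ip{w}{z}I)Lu,\qquad Lu:=\theta(1,0).
\end{equation}

Let $w,z$ be orthonormal. Then $P_wP_z$ is invertible, so~\eqref{L} shows that
$L$ is a linear operator on $U$, and $L\neq0$ because $q\neq0$. Both $P_wP_z$ and
$Q(w,z)=P_wP_zL$ anticommute with $P_w$, so $L$ commutes with every $P_w$. Since
$P_wP_zL$ is symmetric and $P_wP_z$ is skew-symmetric, $L$ is skew-symmetric.

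Choose $c>0$ such that $-c^2$ is an eigenvalue of $L^2$. Its eigenspace is a
complex Clifford module with complex structure $J=L/c$. By \S\ref{known}(b)
and~\eqref{numbers}, its real dimension is at least $2\cdot2^{m_1/2}=\dim U$, so
it is all of $U$. As $\ip{Lu}{u}=0$, equation~\eqref{L} gives~\eqref{q}.
\end{proof}

\begin{corollary}\label{unique}
For each of the two multiplicity pairs there is, up to congruence, at most one
family for which $M_+$ has no regular point.
\end{corollary}

\begin{proof}
Take two such families, with data $(N,U,P,J,c)$ and $(N',U',P',J',c')$ at points
$x$ and $x'$. Choose an isometry $g:N\to N'$. The complex Clifford modules
$(U,J)$ and $(U',J')$ have dimension $2^{m_1/2}$. By \S\ref{known}(b) they are
irreducible and, after replacing $g$ by $-g$ if necessary, there is a complex
linear isomorphism $h:U\to U'$ with $hP_w=P'_{gw}h$. The $P_w$ and $P'_{gw}$ are
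Hermitian, so $h^*h$ is a scalar by Schur's lemma, and we may take $h$ unitary.

Identify the two ambient spaces by $x\mapsto x'$, $(u,s,z)\mapsto(hu,s,gz)$ and
$w\mapsto gw$. Then $S=S'$ by~\eqref{S}, and $q/c=q'/c'$ by~\eqref{q}.
By~\eqref{pq}, $S$ determines $|q|^2$, so $c=c'$. Hence $\Phi=\Phi'$
by~\eqref{OT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $M_+$ has a regular point. By Proposition~\ref{clifford}, $F$ is given
by~\eqref{fkm} with $m=m_1$. By \S\ref{known}(a), this cannot happen for $(4,5)$,
and for $(6,9)$ the family is the inhomogeneous one of Ferus, Karcher and
M\"unzner.

In particular, the homogeneous families of \S\ref{known}(c) have no regular
point. By Corollary~\ref{unique}, any family without a regular point is congruent
to the homogeneous one with the same multiplicities.
\end{proof}

\end{document}
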